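\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thmA}{Theorem \ref{mainthm}}
\newtheorem*{thmB}{Theorem \ref{algthm}}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sI}{\mathsf{I}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}

\begin{document}

\begin{center}
{\Large\bf The number of permutations sortable by two stacks in series\\[3pt]
is exponential up to a polynomial factor.}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
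\end{center}

\begin{abstract}
Knuth asked for the number of permutations sortable by a deque, by two stacks in parallel and by two stacks in series. The first two problems have been reduced to functional equations. For the third, no such equation is known, and rigorous knowledge of the asymptotics of the counting sequence $s_n$ has been limited to bounds on its growth rate $\mu_s$. Numerical work of Elvey Price and Guttmann predicts that $s_n/\mu_s^n$ decays like a power of $n$. We prove that $n^{-C}\mu_s^n\leq s_n\leq\mu_s^n$ for some constant $C$ and all $n\geq2$. In particular there is no stretched exponential factor. We deduce that $s_n$ can be approximated to within a factor $1\pm\varepsilon$ in randomised time polynomial in $n$ and $1/\varepsilon$, that sortable permutations can be sampled almost uniformly in polynomial time, and that $\mu_s$ is computable.
\end{abstract}

\section{Introduction}

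The permutations of length $n$ which a single stack can sort are counted by the Catalan numbers, so there are about $4^nn^{-3/2}/\sqrt\pi$ of them. This result of Knuth \cite{K68} rests on the fact that each such permutation is sorted by only one sequence of operations. Knuth posed the same counting problem for three machines where uniqueness fails: a double ended queue (deque), two stacks in parallel (2sip) and two stacks in series (2sis). This article is about the last of these, which has three operations:
\begin{itemize}
\item $\sI$ takes the next item of the input and puts it on the first stack.
\item $\sT$ transfers the top item of the first stack to the second stack.
\item $\sO$ sends the top item of the second stack to the output.
\end{itemize}
Let $s_n$ be the number of permutations of length $n$ which this machine can sort, or equivalently produce, and let $S(t)=\sum_n s_nt^n$. Direct sums of sortable permutations are sortable, so $s_{m+n}\geq s_ms_n$. By Fekete's lemma the growth rate $\mu_s=\lim s_n^{1/n}$ exists and $s_n\leq\mu_s^n$.

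Albert and Bousquet-M\'elou \cite{AB15} characterised the generating function for 2sip-sortable permutations by functional equations, and Elvey Price and Guttmann \cite{EGdeque} expressed the generating function for deques in terms of it. Elvey Price \cite{EP19} then proved that these two classes have the same growth rate. All three papers rely on an explicit family of walks containing one operation sequence for each permutation. No comparable family is known for two stacks in series, and much less has been proved. Pierrot and Rossin \cite{PR17} showed that 2sis-sortability can be decided in polynomial time. Albert, Atkinson and Linton \cite{AAL10} placed $\mu_s$ between $8.156$ and $13.374$, and the lower bound was raised to $8.219$ in \cite{EP19}.

Elvey Price and Guttmann \cite{EG2sis} computed $s_n$ for $n<20$, and their analysis predicts that $s_n\sim\kappa\mu_s^nn^{-g}$ for some constants $\kappa$ and $g$, with $\mu_s\approx12.5$. Such behaviour cannot be taken for granted in a permutation class. For $1324$-avoiding permutations, for example, the data point to an additional stretched exponential factor $e^{-c\sqrt n}$ \cite{CGZ18}. To our knowledge, no lower bound beyond $s_n\geq\mu_s^ne^{-o(n)}$ has been proved. Our main result shows that the correction is at most polynomial.

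\begin{thmA}
There is a constant $C$ such that $n^{-C}\mu_s^n\leq s_n\leq\mu_s^n$ for all $n\geq2$.
\end{thmA}

This solves the approximate version of Knuth's counting problem.

\begin{thmB}
There is a randomised algorithm which, given $n$ and $\varepsilon\in(0,1)$, runs in time polynomial in $n$ and $1/\varepsilon$ and, with probability at least $3/4$, returns a number between $(1-\varepsilon)s_n$ and $s_n$. Within polynomial time one can also generate a 2sis-sortable permutation of length $n$ whose law is within $\varepsilon$ of uniform in total variation.
\end{thmB}

We do not obtain an exact enumeration, we do not prove that the exponent $g$ exists, and we have not estimated $C$.

As in \cite{EP19}, we pass to a larger and more symmetric family of walks, and then assemble these into quarter-plane loops. Here we must do so while losing only a polynomial factor, and without knowing which walks give the same permutation. We show that at certain record times of a walk the state of the machine is forced. Cutting at these times gives pieces which can be reordered freely without creating any coincidence. Each piece ends at the minimum of one of its two coordinates, and this allows us to control the coordinates one at a time.

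Several ingredients have precedents. Relations between operation sequences were used for upper bounds in \cite{AAL10}, and with weights on the operations by Schaeffer \cite{S12}. Our pieces play the role of Kesten's irreducible self-avoiding bridges \cite{K63}. The passage from polynomial bounds to approximate counting is in the spirit of Randall and Sinclair \cite{RS00}.

In Section \ref{sec:actions} we find the times at which the state of the machine is forced. In Section \ref{sec:balanced} we prove a polynomial bound for walks which are not confined to the quarter-plane, and in Section \ref{sec:main} we rearrange these walks to prove Theorem \ref{mainthm}. Section \ref{sec:gf} treats the generating function and the approximation of its coefficients. Finally, in Section \ref{sec:bounds} we give upper and lower bounds which converge to $\mu_s$.

\section{Operation sequences and their actions}\label{sec:actions}

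We draw a word in $\sI,\sT,\sO$ as a walk from the origin, with steps $(1,0)$, $(-1,1)$ and $(0,-1)$ respectively. The coordinates $x$ and $y$ record the changes in height of the first and second stack. A {\em loop} is a word whose walk stays in the quarter-plane $x,y\geq0$ and ends at the origin.

In order to give a meaning to every word, we regard the input, the two stacks and the output as four infinite piles of distinct items. Each letter moves the top item of one pile onto the next pile, so it permutes the set of all positions. Items which begin in one of the two stacks are called {\em old}.

\begin{defn}
The {\em action} of a word is the permutation of positions which it induces. The actions form a monoid $\cM$, in which products are read from left to right. We say that $\alpha$ {\em divides} $g$, and that $g$ is a {\em multiple} of $\alpha$, if $g=\alpha\beta$ for some $\beta\in\cM$.
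\end{defn}

Since $\cM$ is contained in a group, we may cancel on either side. Two loops have the same action exactly when they produce the same permutation, so $s_n$ is the number of actions of loops of length $3n$.

An action $g$ determines which items are input, transferred and output. It therefore determines the number of occurrences of each letter, the length $|g|$ and the endpoint of the walk, which we call the {\em displacement}. It also determines the minimum of each coordinate. The minimum of $x$ is $-k$, where $k$ is the number of old items transferred; we call $k$ the {\em depth} of $g$.

The {\em mirror image} $\bar u$ of a word $u$ is obtained by reversing it and exchanging $\sI$ with $\sO$. This amounts to running the machine backwards with the order of the piles reversed, so $\bar g$ is well defined for $g\in\cM$. If $g$ has displacement $(a,b)$, then $\bar g$ has displacement $(-b,-a)$.

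A word is {\em eager} if it has no factor $\sI\sO$. As $\sI\sO$ and $\sO\sI$ have the same action, every action comes from an eager word. We will use three fixed eager words:
\[F=\sT\sO\sO,\qquad G_0=\sT\sI\sT\sO\sO\sT,\qquad G=G_0\,\sI\sT\sT.\]

\begin{defn}
Let $\cD$ be the set of actions whose walks end at their minimal value of $x$, that is, which leave only old items in the first stack. Let $\cH=\{dG:d\in\cD\}$. Let $\cV$ be the set of actions of eager words whose last letter outputs an item that began in the second stack.
\end{defn}

Note that $\cD$ contains $G$ and is closed under products. An element of $\cV$ leaves no transferred item in the second stack, so $\cH$ and $\cV$ are disjoint. The next two lemmas show that each of these sets forces a state of the machine, whatever happens afterwards.

\begin{lemma}\label{vert}
Let $\alpha\in\cV$ and let $v$ be the last item which it outputs. In any eager word whose action is a multiple of $\alpha$, the prefix ending with the output of $v$ has action $\alpha$.
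\end{lemma}
\begin{proof}
This prefix outputs the same items as $\alpha$, in the same order. Since $v$ began in the second stack, every item transferred so far has been output. This determines the set of transferred items and the content of the second stack. In an eager word ending in $\sO$, the last $\sI$, if there is one, is followed by $\sT$. So the last item to be input has been transferred, which determines how many items have been input. Those not transferred lie in the first stack in their order of arrival.
\end{proof}

\begin{lemma}\label{hor}
Let $d\in\cD$. Any word whose action is a multiple of $dG$ has a prefix with action $dG_0$.
\end{lemma}
\begin{proof}
Fix the action $dG\beta$. For items which are ever in the second stack, write $e<e'$ if $e$ is output before $e'$ when the action is followed by sufficiently many letters $\sO$. An item can only be transferred onto a larger one. Hence three items $e<e'<e''$ are never transferred in the order $e',e'',e$.

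Let $e_1,e_2,e_3$ be the old items transferred by the factor $G$, in this order, and let $p,p'$ be the two items which it inputs. Reading $G$, we find that
\[p<e_1<e_2\qquad\text{and}\qquad e_3<p'<e_2.\]
Every word with our action transfers $e_1,e_2,e_3$ in this order. It must therefore transfer $p$ before $e_2$, and $p'$ after $e_2$. Consider the moment just after $e_2$ is transferred. The first stack holds only the old items below $e_2$, so exactly the items up to $p$ have been input, and all of them have been transferred. Among the items which have been in the second stack, those smaller than $e_2$ have been output in increasing order, and the others are still there, in order. So the state is the same for every word, and one of the words reaches it through $dG_0$.
\end{proof}

\begin{defn}
A {\em piece} is an element of $\cH\cup\cV$ which is not divisible by any other element of $\cH\cup\cV$. It is {\em horizontal} if it lies in $\cH$ and {\em vertical} if it lies in $\cV$. The set of pieces is denoted by $\cP$. A {\em code} is a set of actions of positive length, no two of which have a common multiple.
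\end{defn}

By cancellation, distinct sequences of elements of a code have distinct products.

If an eager walk reaches $y=-1$, then its prefix up to the first such time has its action in $\cV$. Hence a horizontal piece stays in $y\geq0$, while a vertical piece stays in $y\geq-1$ and ends at $y=-1$. A horizontal piece of depth $k$ ends at $x=-k$. Both $\sO$ and $F$ are vertical pieces.

\begin{lemma}\label{codes}
The following sets are codes: the elements of $\cH$ of a given length; the elements of $\cV$ of a given length; the elements of $\cV$ ending at a given value of $y$; and $\cP$. Moreover, every element of $\cV$ is a product of pieces.
\end{lemma}
\begin{proof}
The first three claims follow by applying Lemmas \ref{vert} and \ref{hor} to an eager word for a common multiple.

Define the {\em stem} of $dG\in\cH$ to be $dG_0$, and the stem of an element of $\cV$ to be itself. Suppose that $\pi\beta=\pi'\beta'$, where $\pi,\pi'$ are pieces with stems $\tau,\tau'$ and $|\tau|\leq|\tau'|$. Concatenate an eager word for $\pi$, ending in $G$ or in $\sO$, with an eager word for $\beta$. The result is eager, so it has a prefix with action $\tau'$. If $|\tau'|\geq|\pi|$, then $\pi$ divides $\pi'$, so $\pi=\pi'$. Otherwise $\pi$ is horizontal and $\tau'$ is one of $\tau$, $\tau\sI$ and $\tau\sI\sT$. Each of these leaves a transferred item in the second stack, so $\pi'$ is horizontal too. Then $\tau'$ leaves an old item on top of each stack, which forces $\tau'=\tau$. Again $\pi=\pi'$.

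Finally, let $\alpha\in\cV$ have last output $v$, and write $\alpha=\pi\beta$ with $\pi$ a piece. Form an eager word for $\pi\beta$ as above. By Lemma \ref{vert}, its last letter outputs $v$. So $\beta$ is either the identity or an element of $\cV$, and we conclude by induction.
\end{proof}

We need one more situation in which the state is forced, to be used in the middle of a loop. It relies on two rules, which correspond to forbidden coloured patterns of Pierrot and Rossin \cite{PR13}.

\begin{lemma}\label{rules}
At some moment during a loop, let $e$ be in the first stack, let $v$ be in the second, and let $z$ be in one of the two.
\begin{itemize}
\item[(i)] If $v,e,z$ were input in this order and $z$ is output after $v$, then $z$ is in the first stack.
\item[(ii)] If $z,v,e$ are output in this order and $z$ was input before $e$, then $z$ is in the second stack.
\end{itemize}
\end{lemma}
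\begin{proof}
In (i), if $z$ were in the second stack then it would lie below $v$. When $z$ was transferred, $v$ would have been below $e$ in the first stack, so $v$ could not have been transferred since. In (ii), if $z$ were in the first stack then it would lie below $e$. To output $z$ we would have to put $e$ above $v$, and $e$ would be output before $v$.
\end{proof}

\begin{defn}
Consider an action whose walk, started at $(m,m)$, stays in the quarter-plane and ends at the origin. Let $e_1,\ldots,e_m$ and $v_1,\ldots,v_m$ be the old items which it removes from the first and second stack, listed from bottom to top. The action is a {\em descent of height $m$} if $e_1$ is its last output and $v_i$ is output before $e_{i+1}$ for $1\leq i<m$.
\end{defn}

\begin{lemma}\label{top}
Let $\cQ$ be a set of descents of the same height and length. The products $\bar Q_1Q_2$, for $(Q_1,Q_2)\in\cQ^2$, are distinct actions of loops.
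\end{lemma}
\begin{proof}
They are clearly actions of loops. Let $e_i$ and $v_i$ be the items in the stacks after $\bar Q_1$, numbered as above. As $Q_2$ is a descent, $e_1$ is the last output and $v_i$ is output before $e_{i+1}$. As $Q_1$ is a descent, $v_1$ is the first input and $v_{i+1}$ is input before $e_i$. It follows that each $v_i$ is both input and output before $e_i$.

Suppose that $\bar Q_1Q_2=\bar Q_1'Q_2'$. The actions $\bar Q_1$ and $\bar Q_1'$ use each letter equally often, so they leave the same set of items in the stacks. After $\bar Q_1'$, the last output $e_1$ is in the first stack and the first input $v_1$ is in the second. If $e_i$ is in the first stack and $v_i$ is in the second, then Lemma \ref{rules} shows that the same holds for $e_{i+1}$ and $v_{i+1}$. So each stack holds the same items after $\bar Q_1'$ as after $\bar Q_1$. Their order is fixed by the input order in the first stack, and by the output order in the second. Hence $Q_1=Q_1'$, and then $Q_2=Q_2'$.
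\end{proof}

\section{The number of balanced actions}\label{sec:balanced}

An action is {\em balanced} if its displacement is $(0,0)$. Let $b_n$ be the number of balanced actions of length $3n$. In this section we bound $b_n$ from below. From now on, $c$ and $C$ denote positive constants which may change from line to line.

A {\em weighting} $w$ gives a positive weight to each letter. We extend it multiplicatively to actions and additively to sets of actions. Define
\[t_c=\sup\{w(\sI\sT\sO):w(\cM)<\infty\}.\]
If $w(\cM)<\infty$ then each letter has weight less than $1$, so $0<t_c\leq1$. Since $S(w(\sI\sT\sO))\leq w(\cM)$, we have
\begin{equation}\label{easy}\mu_s\leq1/t_c.\end{equation}

Take weightings with $w(\cM)<\infty$ and $w(\sI\sT\sO)\to t_c$. By mirror symmetry and the Cauchy--Schwarz inequality, we may replace both $w(\sI)$ and $w(\sO)$ by their geometric mean. A subsequence then converges to a weighting, which we call $w$ from now on. It satisfies
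\[w(\sI\sT\sO)=t_c\qquad\text{and}\qquad w(\bar g)=w(g).\]
Under each approximating weighting, a code has weight less than $1$, because its products are distinct and have finite total weight. By Fatou's lemma,
\begin{equation}\label{kraft}w(\mathcal C)\leq1\quad\text{for every code }\mathcal C.\end{equation}

For each action $g$, fix a {\em splitting} $g=du$ by cutting one of its walks at a point where $x$ is minimal. Then $d\in\cD$. Also $\bar u$ ends at its minimal value of $y$, so $\bar uF\in\cV$. By Lemma \ref{codes} and \eqref{kraft}, the possible $d$ of a given length have weight at most $1/w(G)$, and the possible $u$ of a given length have weight at most $1/w(F)$. Therefore
\begin{equation}\label{total}w(\{g:|g|\leq j\})\leq C(j+1)^2.\end{equation}

Next we show that deep pieces are rare. Let $\cF_k$ be the set of elements of $\cD$ of depth $k$ which are not divisible by any element of $\cH$.

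\begin{lemma}\label{tails}
We have $w(\cF_k)\leq Ce^{-ck}$. The pieces of depth $k$ also have total weight at most $Ce^{-ck}$.
\end{lemma}
\begin{proof}
Let $f,f'\in\bigcup_k\cF_k$ satisfy $|f|\leq|f'|$ and $|f|\equiv|f'|\pmod{15}$. Suppose that $fGG$ and $f'GG$ have a common multiple, and take a word for it which begins with a word for $f'$ followed by $GG$. By Lemma \ref{hor}, its prefix of length $|f|+15$ has action $fGG_0$. If $|f'|>|f|$, this shows that $fG$ divides $f'$, which is impossible. So $|f'|=|f|$, and cancellation gives $f=f'$. The actions $fGG$ thus form a union of $15$ codes, and
\[\sum_kw(\cF_k)\leq15/w(G)^2.\]
Cutting a walk when it first reaches $x=-k$ shows that $w(\cF_{k+l})\leq w(\cF_k)w(\cF_l)$. A summable submultiplicative sequence decays exponentially.

A horizontal piece of depth $k$ is $fG$ for some $f\in\cF_{k-3}$. Cutting an eager word for a vertical piece of depth $k$ when it first reaches $x=-k$ writes it as $f\alpha$, with $f\in\cF_k$ and $\alpha\in\cV$. The vertical displacement of $\alpha$ is determined by $f$, so for each $f$ the possible $\alpha$ have weight at most $1$.
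\end{proof}

Multiplying arbitrary actions can lose a great deal of information. The following construction loses very little.

\begin{lemma}\label{glue}
Let $g_1,\ldots,g_N$ be actions with splittings $g_i=d_iu_i$. The action
\[d_1G\cdots d_NG\;\bar Fu_1\cdots\bar Fu_N\;(\sI^2\sO^4)^N\]
uses each letter $6N$ more times than $g_1\cdots g_N$ does. Together with the lengths $|d_i|$ and $|u_i|$, it determines $g_1,\ldots,g_N$.
\end{lemma}
\begin{proof}
The words $G$, $\bar F$ and $\sI^2\sO^4$ together contain each letter six times. By Lemma \ref{codes} we can identify and cancel $d_1G,\ldots,d_NG$ in turn. We then cancel the last factor and take the mirror image, obtaining $\bar u_NF\cdots\bar u_1F$. Lemma \ref{codes} identifies these factors too.
\end{proof}

\begin{prop}\label{balanced}
For all $n\geq1$ we have $b_nt_c^n\geq cn^{-7}$.
\end{prop}
\begin{proof}
We first show that
\begin{equation}\label{liminf}\liminf_{n\to\infty}b_n^{1/n}\geq1/t_c.\end{equation}
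Let $t>t_c$ and $L\geq1$. For $\theta\in\mathbb R^2$, give an action $g$ with displacement $\Delta(g)$ the weight $t^{|g|/3}e^{\theta\cdot\Delta(g)}$. Under this weighting $\cM$ has infinite weight, so by submultiplicativity
\[\sum_{|g|=3L}t^Le^{\theta\cdot\Delta(g)}\geq1.\]
The origin is interior to the convex hull of these displacements, so some $\theta$ minimises the sum. The normalised terms then form a probability distribution with mean displacement zero, under which displacement zero has positive probability. By the local limit theorem, $N$ independent samples have total displacement zero with probability $e^{-o(N)}$. Hence there are at least $t^{-LN}e^{-o(N)}$ such $N$-tuples, and Lemma \ref{glue} gives
\[b_{N(L+6)}\geq\big((3L+1)t^L\big)^{-N}e^{-o(N)}.\]
The sequence $b_n$ is non-decreasing, as we may multiply by $\sI\sT\sO$. Letting $N\to\infty$, then $L\to\infty$, then $t\to t_c$ proves \eqref{liminf}.

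Now we use the necklace splitting theorem \cite{GW85,AW86}: a word in which each of three letters occurs $2n$ times can be cut into four consecutive factors, possibly empty, such that the first and third together contain each letter $n$ times. Apply this to a word for a balanced action of length $6n$. Use Lemma \ref{glue} to join the first and third factors, and also the second and fourth. This gives two balanced actions of length $3(n+12)$, from which the original can be recovered once seven lengths are known. So
\[b_{2n}\leq(6n+1)^7\,b_{n+12}^2.\]
For $n>24$, put $n_j=24+2^j(n-24)$, so that $n_{j+1}=2(n_j-12)$. Then
\[\log b_{n_j}\geq\tfrac12\log b_{n_{j+1}}-\tfrac72\log(6\cdot2^jn).\]
Iterating and using \eqref{liminf} yields $\log b_n\geq(n-24)\log(1/t_c)-7\log(12n)$.
\end{proof}

\section{The number of 2sis-sortable permutations}\label{sec:main}

We now turn balanced actions into descents. Throughout this section $n$ is large. The weight of a sequence of pieces is the weight of its product. A set depending on $n$ is called {\em heavy} if its weight is at least $n^{-C}$, for some $C$ independent of $n$. By Proposition \ref{balanced}, the balanced actions of length $3n$ form a heavy set.

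\begin{lemma}\label{diagonal}
There are integers $N,h\geq1$ and $1\leq L\leq C\log n$ such that the sequences of $N$ pieces with total length $3(n+L)$ and total displacement $(-h,-h)$ form a heavy set.
\end{lemma}
\begin{proof}
Write each balanced action $g$ of length $3n$ as $\alpha\delta$, where $\alpha$ is a product of pieces and no piece divides $\delta$. Then no element of $\cH\cup\cV$ divides $\delta$. So $\delta$ stays in $y\geq0$, and if it has depth $k$ then it is divisible by an element of $\cF_k$. By \eqref{total} and Lemma \ref{tails}, the actions $g$ with $k\geq L$ have weight at most $Cn^4e^{-cL}$. We can therefore choose $L\leq C\log n$ so that those with $k<L$ form a heavy set.

For such an action, $\bar\delta$ ends $k$ above its minimal value of $y$. Hence
\[\delta'=\bar\delta\,(\sT\sO)^L\sO^L\]
lies in $\cV$, and it is a product of pieces by Lemma \ref{codes}. If $\delta$ has displacement $(a,b)$, then $a\geq-k$ and $b\geq0$. The displacement of $\alpha\delta'$ is
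\[(-a,-b)+(-b,-a)+(-L,-L)=(-h,-h),\qquad\text{where }h=a+b+L\geq1.\]
Its weight is $w(g)w(F)^L$, and its sequence of pieces together with $|\alpha|$ determines $g$. So these sequences form a heavy set. There are only polynomially many choices for $N$ and $h$, so we may fix them.
\end{proof}

Fix $N$, $h$ and $L$ as in this lemma. Since each piece lowers $y$ by at most $1$, the number $\sigma=h/N$ lies in $(0,1]$. We number the pieces of a sequence from the end, so that its product is $\pi_N\cdots\pi_1$, and we translate the walk so that it ends at the origin. Let $(X_i,Y_i)$ be the point where $\pi_i$ starts. Thus $(X_N,Y_N)=(h,h)$, and we set $(X_0,Y_0)=(0,0)$.

\begin{lemma}\label{rearrange}
For some integer $E\leq C\log n$, the sequences of Lemma \ref{diagonal} which satisfy the following conditions for all $i$ form a heavy set:
\begin{itemize}
\item[(a)] $Y_i\geq0$ and $\min_{i\leq j\leq N}Y_j\leq\sigma i+1$;
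\item[(b)] $X_i\geq\sigma i-E$;
\item[(c)] $\pi_i$ has depth at most $E$.
\end{itemize}
\end{lemma}
\begin{proof}
We proceed in four stages. In each stage we reorder pieces or discard sequences, and the set remains heavy.

\medskip\noindent{\em (1) Rotating all the pieces.}
Extend $Y$ to all integers by $Y_{i+N}=Y_i+h$, and let $M_i=\min_{j\geq i}Y_j$. Choose $r$ maximising the periodic sequence $M_r-\sigma r$. Then $M_r>M_{r-1}$, so $M_{r-1}=Y_{r-1}$, and $M_r\leq Y_r\leq Y_{r-1}+1$. For $i\geq0$ we obtain
\[Y_{r-1+i}-Y_{r-1}\geq0\qquad\text{and}\qquad M_{r-1+i}-Y_{r-1}\leq\sigma i+1.\]
Rotate the sequence cyclically so that $\pi_r$ becomes $\pi_1$. After this rotation $Y_j\geq Y_N$ for $j\geq N$, so these inequalities give (a). This map is at most $N$-to-one. The later stages only exchange vertical pieces, so they do not change any $Y_i$.

\medskip\noindent{\em (2) Rotating the vertical pieces.}
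Among $\pi_1,\ldots,\pi_i$, let $V_i$ be the number of vertical pieces and let $K_i$ be the total depth of the horizontal pieces. The average of the increments $X_i-X_{i-1}$ over the vertical pieces is
\[\gamma=(h-K_N)/V_N.\]
Any finite sequence of reals with sum zero has a rotation whose partial sums are non-negative. So we can rotate the vertical pieces among their own positions so that $X_i\geq\gamma V_i+K_i$ for all $i$. This map is also at most $N$-to-one. We now have
\begin{equation}\label{chord}
X_i-\sigma i\geq\gamma\Big(V_i-\frac iNV_N\Big)+\Big(K_i-\frac iNK_N\Big).
\end{equation}

\medskip\noindent{\em (3) Discarding atypical sequences.}
Choose $N$ pieces independently, each with law $w(\pi)/w(\cP)$. Since $w(\cP)\leq1$, the weight of a set of sequences is at most its probability. To a piece $\pi$ associate the vector with four entries
\[\mathbf 1_{\pi\text{ vertical}},\qquad \text{depth}(\pi)\,\mathbf 1_{\pi\text{ horizontal}},\qquad\mathbf 1_{\pi=\sO},\qquad\mathbf 1_{\pi=F},\]
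and let $\xi(\pi)$ be this vector minus its mean. By Lemma \ref{tails}, $\xi$ has exponential tails. Write $\Xi_i=\xi(\pi_1)+\cdots+\xi(\pi_i)$. We use the maximum norm.

Let $R=\lceil A_0\log n\rceil$ and $m_j=2^jAR$, where the constant $A_0$ will be chosen first and the integer $A\geq2$ afterwards. In the rest of this proof, $c$ and $C$ do not depend on $A$. Cut $\{1,\ldots,\lfloor N/2\rfloor\}$, starting from the left, into consecutive blocks $B_0,\ldots,B_J$ with $|B_j|=m_j$ for $j<J$ and $0\leq|B_J|<m_J$. Cut the remaining indices, starting from the right, into blocks $B_0',\ldots,B_J'$ with $|B_j'|=m_j$ for $j<J$ and $|B_J'|\leq m_J$. Note that $J\leq C\log n$.

Let $\omega_j$ be the largest norm of a sum of the $\xi(\pi_i)$ over an interval contained in $B_j$ or in $B_j'$. The maximal form of Bernstein's inequality gives
\[\mathbb P(\omega_j\geq u)\leq Ce^{-cu^2/m_j}\qquad\text{for }0\leq u\leq m_j.\]
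So the independent variables $Z_j=\min(\omega_j^2/m_j,m_j)$ satisfy $\mathbb Ee^{cZ_j}\leq C$, with a smaller $c$. Hence $\mathbb P(\sum_jZ_j>R)\leq C^{J+1}e^{-cR}$. Also, the probability that some piece has depth greater than $R$ is at most $CNe^{-cR}$. We choose $A_0$ so large that $J\leq R$ and these two events account for at most half of the weight of our set, and we discard them. Since $m_j>R$, the remaining sequences satisfy
\begin{equation}\label{energy}\sum_{j=0}^J\omega_j^2/m_j\leq R.\end{equation}

If $J=0$, then $N<2AR$ and $K_N\leq CN+2\omega_0\leq CAR$. As $X_i\geq\gamma V_i\geq-K_N$ and $\sigma i\leq N$, the lemma holds with $E=\lceil CAR\rceil$.

Assume then that $J\geq1$, so that $N\geq AR$ and $\sum_jm_j\leq2N$. By \eqref{energy} and the Cauchy--Schwarz inequality,
\[\|\Xi_N\|\leq2\sum_j\omega_j\leq3\sqrt{RN}\leq3N/\sqrt A.\]
For large $A$ this gives $V_N\geq cN$ and $K_N\leq CN$, so $|\gamma|\leq C$. The right side of \eqref{chord} is therefore at least $-C\|\Xi_i-\frac iN\Xi_N\|$. We estimate this norm by summing over blocks, from the left if $i\in B_j$ and from the right if $i\in B_j'$. This gives
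\begin{equation}\label{deficit}
X_i\geq\sigma i-(\eta_0+\cdots+\eta_j)\qquad\text{for }i\in B_j\cup B_j',
\end{equation}
where $\eta_j=C(\omega_j+m_j\sqrt{R/N})\geq\omega_j$. By \eqref{energy}, we have $\sum_j\eta_j^2/m_j\leq CR$.

\medskip\noindent{\em (4) Moving the walk to the right.}
For $0\leq j<J$, let $\nu_j$ be the least multiple of $\lceil\sqrt{m_j}\,\rceil$ which is at least $\eta_j+\eta_{j+1}$. Then
\begin{equation}\label{nu}\sum_j\nu_j^2/m_j\leq CR,\qquad\text{and so}\qquad\nu_j\leq Cm_j/\sqrt A.\end{equation}
The integers $\nu_j/\lceil\sqrt{m_j}\,\rceil$ have sum at most $CR$, so there are at most $2^{CR}$ possible vectors $(\nu_j)$. This is polynomial in $n$, so we may keep only the sequences with one particular vector.

For each $j<J$, replace $\nu_j$ of the pieces $\sO$ in $B_j$ by $F$, and replace $\nu_j$ of the pieces $F$ in $B_j'$ by $\sO$, in all possible ways. The multiset of pieces does not change. The increment $X_i-X_{i-1}$ is $0$ for $\sO$ and $1$ for $F$. So for $i\in B_j\cup B_j'$, the value $X_i$ increases by at least $\nu_0+\cdots+\nu_{j-1}\geq\eta_1+\cdots+\eta_j$. By \eqref{deficit}, every new sequence satisfies $X_i\geq\sigma i-\eta_0$, and $\eta_0\leq C\sqrt A\,R$. Thus (a), (b) and (c) hold with $E=\lceil CAR\rceil$.

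It remains to count the new sequences. Let $p$ and $q$ be the probabilities of the pieces $\sO$ and $F$. Before the replacement, the numbers of these pieces in $B_j$, and in $B_j'$, are within $\omega_j\leq\nu_j$ of $pm_j$ and $qm_j$. By \eqref{nu} we can fix $A$ so large that $4\nu_j\leq\min(p,q)m_j$. Put
\[W_\pm=\prod_{j<J}\frac{\big((pm_j\pm2\nu_j)(qm_j\pm2\nu_j)\big)^{\nu_j}}{(\nu_j!)^2}.\]
Each of our sequences gives at least $W_-$ new sequences, and each new sequence arises from at most $W_+$ of ours. Finally,
\[W_-/W_+\geq\exp\Big(-C\sum_j\nu_j^2/m_j\Big)\geq e^{-CR},\]
so the new sequences form a heavy set.
\end{proof}

We can now assemble the loops.

\begin{thm}\label{mainthm}
There is a constant $C$ such that $n^{-C}\mu_s^n\leq s_n\leq\mu_s^n$ for all $n\geq2$. Moreover, $\mu_s=1/t_c$.
\end{thm}
\begin{proof}
Take a sequence satisfying the conditions of Lemma \ref{rearrange}, and let $D=2E+2$. We claim that
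\[Q=\sO^D\,\pi_N\cdots\pi_1\,(\sT\sO)^D\]
is a descent of height $h+D$. Start its walk at $(h+D,h+D)$, so that $\pi_i$ starts at $(X_i+D,Y_i)$. Every piece attains its minimal value of $y$ at one of its ends, so $y\geq0$ throughout, by (a). During $\pi_i$ we have $x\geq\sigma i+2$, by (b) and (c). So the walk stays in the quarter-plane, and $e_1$ is not moved until the last two letters.

Suppose that $e_{j+1}$ is transferred during $\pi_i$. Then $x$ takes the value $j$, so $j\geq\sigma i+2$. By (a), before $\pi_i$ begins the walk has visited a point with $y\leq\sigma i+1\leq j-1$. So $v_j$ has already been output. If instead $e_{j+1}$ is transferred during the final factor, then the walk has visited $y=0$, and the same conclusion holds. This proves the claim.

Since $\cP$ is a code, distinct sequences give distinct descents. As $D\leq C\log n$, we obtain a heavy set $\cQ$ of descents of the same height and of length $3(n+L+D)$. Put $n'=2(n+L+D)$. By Lemma \ref{top},
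\[s_{n'}t_c^{n'}\geq w(\cQ)^2\geq n^{-C},\qquad\text{where }2n\leq n'\leq2n+C\log n.\]
Given a large integer $m$, choose $n\geq m/2-C\log m$ such that $n'\leq m$. Then $s_m\geq s_{n'}\geq m^{-C}t_c^{-m}$. With \eqref{easy}, this shows that $\mu_s=1/t_c$, and it proves the lower bound for large $m$. Increasing $C$ covers all $m\geq2$. The upper bound is Fekete's lemma.
\end{proof}

\section{The generating function and its coefficients}\label{sec:gf}

We first record what Theorem \ref{mainthm} says about the dominant singularity of $S(t)$.

\begin{cor}
The series $S(t)$ converges at its radius of convergence $1/\mu_s$, but one of its derivatives diverges there.
\end{cor}
\begin{proof}
If $g$ is the action of a loop, then $g\sO$ is an element of $\cV$ ending at $y=-1$. So $S(t_c)\leq1/w(\sO)$, by Lemma \ref{codes} and \eqref{kraft}. The second claim follows from $s_nt_c^n\geq n^{-C}$.
\end{proof}

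To approximate the coefficients, we use the theorem of Pierrot and Rossin \cite{PR17} that 2sis-sortability of a permutation can be decided in polynomial time. We need it for a machine whose stacks are not initially empty.

\begin{lemma}\label{decide}
Suppose that finitely many distinct numbers are placed in the input and the two stacks. One can decide in polynomial time whether they can all be output in increasing order.
\end{lemma}
\begin{proof}
We may assume that the second stack decreases from bottom to top, as otherwise the answer is no. Take new numbers $z_1<z_2$ below all the given ones, and $a_1<\cdots<a_6$ above them all. Consider the sequence
\[a_1\,a_3\,a_2\;(\text{second stack})\;z_2\;a_5\,a_4\,a_6\;(\text{first stack})\;z_1\;(\text{input}),\]
where the stacks are listed from bottom to top. We claim that it is sortable exactly when the answer is yes.

If the answer is yes, put everything up to $z_2$ in the second stack, put the following numbers before $z_1$ in the first stack, and output $z_1$ and $z_2$. Then output the given numbers, followed by $a_1,\ldots,a_6$.

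Conversely, take a loop which sorts the sequence, and stop just before $z_1$ is input. Nothing has been output. The numbers $a_1,a_3,a_2$ are not all in the first stack, as they would then be transferred in the order $a_2,a_3,a_1$. The numbers $a_5,a_4,a_6$ are not all in the second stack, as they cannot be transferred in the order $a_6,a_5,a_4$. So some $v\in\{a_1,a_2,a_3\}$ is in the second stack and some $e\in\{a_4,a_5,a_6\}$ is in the first. By Lemma \ref{rules}(ii), the second stack contains $z_2$ and all the numbers given for that stack. By Lemma \ref{rules}(i), applied to $z_2$ and $e$, the first stack contains all the numbers given for it. The rest of the loop, restricted to the given numbers, outputs them in order.
\end{proof}

\begin{thm}\label{algthm}
There is a randomised algorithm which, given $n$ and $\varepsilon\in(0,1)$, runs in time polynomial in $n$ and $1/\varepsilon$ and, with probability at least $3/4$, returns a number between $(1-\varepsilon)s_n$ and $s_n$. Within polynomial time one can also generate a 2sis-sortable permutation of length $n$ whose law is within $\varepsilon$ of uniform in total variation.
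\end{thm}
\begin{proof}
We may assume that $n$ is large. Call a word {\em least} if it is lexicographically least among the words with its action. Factors of least words are least. Consider the least words of length at most $3n$ whose walks end at the minimum of both coordinates. They form a tree rooted at the empty word, in which the parent of a word is obtained by deleting its first letter. Exactly $s_n$ vertices are loops of length $3n$; we call these {\em targets}.

The children of a vertex can be found in polynomial time. Indeed, a word which ends at both minima outputs every item that it touches, so its action is described by the list of its outputs. If it consists of a letter followed by a least word, then it is least unless the same list can be obtained starting with a smaller letter. Lemma \ref{decide} decides this.

Let $u$ be a weighting with values at most $1$, and put $t_u=u(\sI\sT\sO)$. Keep each edge of the tree independently, with probability equal to the weight of its letter, and explore the component of the root. Let $U_u$ be the number of targets in this component if it has at most $B$ vertices. Otherwise stop exploring and let $U_u=0$. Each target lies in the component with probability $t_u^n$, so
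\[0\leq U_u\leq B\qquad\text{and}\qquad\mathbb EU_u\leq s_nt_u^n.\]

We run this experiment for each of the $n^3$ weightings with values in $\{1/n,2/n,\ldots,1\}$. One of them, say $u^*$, is obtained by rounding $w$ down. It satisfies $t_{u^*}^n\geq ct_c^n$, so $s_nt_{u^*}^n\geq n^{-C_0}$ for a constant $C_0$, by Theorem \ref{mainthm}. Under $u^*$, condition on a given target being in the component. Every vertex is a least word followed by the longest suffix which it shares with this target. So by \eqref{total}, the expected size of the component is at most $C_1n^3$ for a constant $C_1$. Put $\zeta=\varepsilon/8$ and $B=\lceil C_1n^3/\zeta\rceil$. Markov's inequality gives
\[\mathbb EU_{u^*}\geq(1-\zeta)s_nt_{u^*}^n.\]

Let $\delta=\zeta n^{-C_0}$. By Hoeffding's inequality, polynomially many repetitions give estimates $\hat U_u$ which, with probability at least $1-\zeta$, are all within $\delta$ of the means $\mathbb EU_u$. In that case
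\[(1-4\zeta)s_n\leq\max_u\frac{\hat U_u-2\delta}{t_u^n}\leq s_n,\]
and we return this maximum.

To generate a permutation, use the weighting $u$ which attains the maximum. If the estimates are accurate, then $\mathbb EU_u\geq(1-4\zeta)s_nt_u^n+\delta$. Repeat the experiment, and after each run return a uniformly chosen target of the component with probability $U_u/B$. A run succeeds with probability $\mathbb EU_u/B\geq\delta/B$, and it returns any given target with probability at most $t_u^n/B$. So the target returned is within $4\zeta$ of uniform. Polynomially many runs produce one with probability at least $1-\zeta$; if they do not, we return the identity. The total error is at most $6\zeta<\varepsilon$.
\end{proof}

\section{Bounds on the growth rate}\label{sec:bounds}

Fekete's lemma gives lower bounds which converge to $\mu_s$, but it does not say how close they are. Theorem \ref{mainthm} supplies a rate:
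\[s_n^{1/n}\leq\m u_s\leq(n^Cs_n)^{1/n}.\]
Combined with Theorem \ref{algthm}, this shows that $\mu_s$ can be estimated to within $\varepsilon$ in randomised time polynomial in $1/\varepsilon$.

The equality $\mu_s=1/t_c$ also gives convergent upper bounds which involve no unspecified constant. It shows that the method of \cite{AAL10,S12}, which bounds $s_n$ by counting inequivalent words without regard to the quarter-plane, loses nothing in the limit when the letters are suitably weighted.

\begin{cor}
The growth rate $\mu_s$ is the infimum of $1/u(\sI\sT\sO)$ over all rational weightings $u$ such that $u(\{g:|g|=j\})<1$ for some $j\geq1$. In particular, $\mu_s$ is a computable real number.
\end{cor}
\begin{proof}
The numbers $u(\{g:|g|=j\})$ are submultiplicative in $j$, so one of them is less than $1$ exactly when $u(\cM)<\infty$. Decreasing the weights preserves this property, so the infimum is $1/t_c=\mu_s$. For given $u$ and $j$, the condition is a finite computation. Searching through the pairs $(u,j)$ gives upper bounds converging to $\mu_s$, and the numbers $s_n^{1/n}$ are lower bounds converging to $\mu_s$. We stop when the two are as close as required.
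\end{proof}

\end{document}
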